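\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OA}{\mathsf{A}}
\newcommand{\OB}{\mathsf{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Bound}{\mathbb{B}}
\newcommand{\Mat}[1][n]{\mathbb{M}_{#1}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unitization of operator algebras]{Unitary matrices and the
  unitization of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of Meyer's theorem that the matrix norms on the
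  unitization of an operator algebra do not depend on the representation.  The
  scalar part of a strict contraction is placed in the corner of a unitary
  matrix.  After this, the theorem of Pythagoras and the Neumann series are
  all that is needed.  The proof works at each matrix level separately, and it
  covers contractions, isometries and quotient maps.  Meyer's parametrization
  of the unit ball is recovered by a special choice of the unitary matrix.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $\OA$ be a closed algebra of operators on a Hilbert space~$\Hil$ that does
not contain the identity.  Then $\OA^+=\OA+\C\cdot\id_\Hil$ is a unital operator
algebra, and the matrices over~$\OA^+$ inherit norms from their action
on~$\Hil^n$.  Meyer discovered that these norms can be reconstructed from the
multiplication and the matrix norms of~$\OA$ alone
(\cite[Theorem~2.5]{Meyer:97}, see also~\cite{Meyer:01}).  His theorem
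parametrizes the unit ball of $\OA^+\otimes\Mat$ in terms of the unit ball of
$\OA\otimes\Mat$.  It also asserts that adjoining units preserves
$n$-contractive homomorphisms, complete isometries, and homomorphisms that are
quotient maps at the $n$th matrix level.  All of these assertions are proved
here.

The standard proof goes through the Cayley transform.  One shows that this
transform exchanges strict contractions and operators with positive, invertible
real part.  Next, one shows that it does not lead out of the algebra in either
direction; in~\cite{Meyer:97}, this is done by locating a spectrum and
approximating $1/z$ by polynomials.  A given contraction is then transformed,
normalized by an affine map of the cone, and transformed back.  The textbook
proof \cite[Theorem~2.1.13]{Blecher-LeMerdy:04} relies on the Cayley transform
as well, and so does the proof for real algebras by Blecher and
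Tepsan~\cite{Blecher-Tepsan:20}.

The passage to the cone and back can be replaced by a single \emph{linear}
substitution.  Let~$X$ be a strict contraction in $\OA^+\otimes\Mat$, and make
its scalar part the upper left corner of a unitary matrix $U\in\Mat[2n]$.  The
linear equation
$$
  U\begin{pmatrix}1\\W\end{pmatrix}=\begin{pmatrix}X\\P\end{pmatrix}
$$
has a solution with $W\in\OA\otimes\Mat$ and $P$ invertible.  Since~$U$
preserves lengths, the inequality $X^*X\le1$ is the same as $W^*W\le P^*P$.
This says that $WP^{-1}$ is a contraction.  But $WP^{-1}$ has its entries
in~$\OA$, so that the condition survives any $n$-contractive homomorphism
of~$\OA$.  No operator has to be inverted except by a Neumann series, and the
identity behind the argument is just $U^*U=1$.  The theorem on quotient
algebras from~\cite{Blecher-Ruan-Sinclair:90}, which is used in~\cite{Meyer:97}
to bound the scalar part, is not needed either.

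The ingredients are old, and only their use for this theorem is put forward as
a simplification.  The idea of moving the scalar part to the origin by an
automorphism of the ball is Meyer's.  Unitary completions of a contraction go
back to Julia and Halmos~\cite{Halmos:50}.  Up to unitary factors, the
correspondence between $X$ and $WP^{-1}$ is the M\"obius transformation of
Potapov~\cite{Potapov:55} and Harris~\cite{Harris:74}, written in the form
studied by Redheffer~\cite{Redheffer:60}.  Deducing its mapping properties from
the unitarity of a coefficient matrix is a standard device of system theory;
see \cite[Section~5]{HKMS:09} for an argument close to the proof of
Proposition~\ref{pro:main}.  Recently, Hartz and
McCarthy~\cite{Hartz-McCarthy:26} have used that unital homomorphisms commute
with such transformations to prove a different norm estimate.

Section~\ref{sec:Ball} determines the unit ball of $\OA^+\otimes\Mat$ and
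derives the uniqueness of the unitization and the statements about
homomorphisms.  Section~\ref{sec:Cayley} translates the description of the ball
into the form in which it appears in~\cite{Meyer:97}.  Nothing in
Section~\ref{sec:Ball} depends on this translation.

\subsection{Notation}
\label{sec:Notation}

The \emph{open} unit ball of a normed space~$\mathsf{V}$ is denoted by
$\Ball(\mathsf{V})$.  A linear map is a \emph{quotient map onto its image} if it
maps the open unit ball of its domain onto that of its image.  For a
self-adjoint operator~$T$, write $T>0$ if $T\ge\epsilon$ for some $\epsilon>0$.
For any operator~$T$, the conditions $\|T\|<1$, $1-T^*T>0$, and $1-TT^*>0$ are
equivalent.  Put $\RE T=(T+T^*)/2$.

For a subalgebra $\OA\subset\Bound(\Hil)$, let
$\OA_{(n)}=\OA\otimes\Mat\subset\Bound(\Hil^n)$.  If~$\rho$ is a homomorphism
defined on~$\OA$, then $\rho_{(n)}$ is obtained by applying~$\rho$ to each entry.
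Call~$\rho$ \emph{$n$-contractive} or \emph{$n$-isometric} if~$\rho_{(n)}$ is
contractive or isometric.  The word ``completely'' means ``for all $n\in\N$''.

Put $\OA^+=\OA+\C\cdot\id_\Hil$, whether or not $\id_\Hil\in\OA$, and identify
$\lambda\in\Mat$ with $\id_\Hil\otimes\lambda$.  Then $\OA_{(n)}$ is an ideal in
$\OA^+_{(n)}=\Mat+\OA_{(n)}$.  If $\id_\Hil\notin\OA$, this sum is direct, and the
component in~$\Mat$ is called the \emph{scalar part}.  Taking the scalar part is
a unital homomorphism.  If~$\OA$ is closed, so is~$\OA^+$, and the Neumann
series shows that $1-T$ is invertible \emph{in}~$\OA^+_{(n)}$ for all
$T\in\Ball(\OA^+_{(n)})$.

\section{The unit ball of the unitization}
\label{sec:Ball}

The ball of~$\OA^+_{(n)}$ will be described one scalar part at a time.  The
first step is to see which scalar parts occur.

\begin{lemma}  \label{lem:scalar}
  Let $\OA\subset\Bound(\Hil)$ be a closed subalgebra with $\id_\Hil\notin\OA$.
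  If $X\in\Ball(\OA^+_{(n)})$ has scalar part~$\lambda$, then $\|\lambda\|<1$.
\end{lemma}

\begin{proof}
  If $r=\|\lambda\|\ge1$, then $1-r^{-2}\lambda^*X$ is invertible
  in~$\OA^+_{(n)}$ by the Neumann series.  This is impossible because its scalar
  part $1-r^{-2}\lambda^*\lambda$ is singular.
\end{proof}

\begin{definition}
  A \emph{unitary completion} of $\lambda\in\Ball(\Mat)$ is a unitary matrix
  $$
    U=\begin{pmatrix}\lambda&\beta\\\gamma&\delta\end{pmatrix}\in\Mat[2n].
  $$
  For such a~$U$ and an operator~$Y$ on~$\Hil^n$ with $\|Y\|<1$, put
  $$
    F_U(Y)=\lambda+\beta Y(1-\delta Y)^{-1}\gamma.
  $$
\end{definition}

The inverse exists because $\|\delta\|\le1$.  Every $\lambda\in\Ball(\Mat)$ has a
unitary completion: the rows of
$\bigl(\lambda,\ (1-\lambda\lambda^*)^{1/2}\bigr)$ are orthonormal and can be
extended to an orthonormal basis.  In any unitary completion, the matrices
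$\beta$ and~$\gamma$ are invertible because $\beta\beta^*=1-\lambda\lambda^*$ and
$\gamma^*\gamma=1-\lambda^*\lambda$.

\begin{proposition}  \label{pro:main}
  Let $\OA\subset\Bound(\Hil)$ be any closed subalgebra and let~$U$ be a unitary
  completion of $\lambda\in\Ball(\Mat)$.  Then~$F_U$ maps $\Ball(\OA_{(n)})$
  onto the set of all $X\in\lambda+\OA_{(n)}$ with $\|X\|<1$.
\end{proposition}

\begin{proof}
  The elements of $\lambda+\OA_{(n)}$ are the operators $X=\lambda+\beta W$ with
  $W\in\OA_{(n)}$.  Put $P=\gamma+\delta W$, so that
  \begin{equation}  \label{equ:linear}
    U\begin{pmatrix}1\\W\end{pmatrix}=\begin{pmatrix}X\\P\end{pmatrix}.
  \end{equation}
  Since~$U$ is unitary, $1+W^*W=X^*X+P^*P$.  Hence
  \begin{equation}  \label{equ:Pythagoras}
    1-X^*X=P^*(1-Y^*Y)P\qquad\text{whenever $W=YP$.}
  \end{equation}

  Given $Y\in\Ball(\OA_{(n)})$, take $W=Y(1-\delta Y)^{-1}\gamma\in\OA_{(n)}$.
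  Then $X=F_U(Y)$, the operator $P=(1-\delta Y)^{-1}\gamma$ is invertible, and
  $W=YP$.  Thus $\|X\|<1$ by~\eqref{equ:Pythagoras}.

  Conversely, let $\|X\|<1$.  Multiplying~\eqref{equ:linear} by~$U^*$ gives
  $\gamma^*P=1-\lambda^*X$ in the first row, so that~$P$ is invertible
  in~$\OA^+_{(n)}$.  Thus $Y=WP^{-1}$ belongs to the ideal~$\OA_{(n)}$, and
  $\|Y\|<1$ by~\eqref{equ:Pythagoras}.  Finally, $(1-\delta Y)P=\gamma$ yields
  $X=\lambda+\beta YP=F_U(Y)$.
\end{proof}

\begin{theorem}[Meyer \cite{Meyer:97}]  \label{the:unitization}
  Let $\OA\subset\Bound(\Hil)$ be a closed subalgebra with $\id_\Hil\notin\OA$,
  and let $n\in\N$.  Let $\rho\colon\OA\to\Bound(\Hil')$ be a homomorphism and
  let $\rho^+\colon\OA^+\to\Bound(\Hil')$ be its extension with
  $\rho^+(\id_\Hil)=\id_{\Hil'}$.
  \begin{enumerate}[(i)]
  \item $\Ball(\OA^+_{(n)})$ is the set of all $F_U(Y)$, where
    $Y\in\Ball(\OA_{(n)})$ and~$U$ is a unitary completion of an element of
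    $\Ball(\Mat)$.  In particular, the algebra~$\OA$ and the norm
    on~$\OA_{(n)}$ determine the norm on~$\OA^+_{(n)}$.

  \item $\rho^+$ is $n$-contractive if and only if~$\rho$ is.
  \end{enumerate}
  If $\id_{\Hil'}\notin\rho(\OA)$, the following hold as well.
  \begin{enumerate}[(i)]
  \setcounter{enumi}{2}
  \item If one of the maps $\rho_{(n)}$, $\rho^+_{(n)}$ is a quotient map onto
    its image, so is the other.

  \item $\rho^+$ is $n$-isometric if and only if~$\rho$ is.  Hence~$\rho^+$ is
    completely isometric if and only if~$\rho$ is.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i)  The description of the ball is Lemma~\ref{lem:scalar} together with
  Proposition~\ref{pro:main}.  The element $F_U(Y)$ is obtained from~$Y$ and
  scalar matrices by sums, products and an inverse in the algebra~$\OA^+_{(n)}$,
  and a norm is determined by its open unit ball.

  (ii)  Let~$\rho$ be $n$-contractive.  Since~$\rho^+_{(n)}$ is a unital
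  homomorphism that fixes scalar matrices,
  \begin{equation}  \label{equ:natural}
    \rho^+_{(n)}\bigl(F_U(Y)\bigr)=F_U\bigl(\rho_{(n)}(Y)\bigr)
    \qquad\text{for all $Y\in\Ball(\OA_{(n)})$.}
  \end{equation}
  The right side has norm less than~$1$ by Proposition~\ref{pro:main} for the
  algebra $\Bound(\Hil')$.  Thus~$\rho^+$ is $n$-contractive by~(i).  The
  converse follows by restriction.

  (iii)  Put $\OB=\rho(\OA)$.  If~$\rho_{(n)}$ maps $\Ball(\OA_{(n)})$ onto
  $\Ball(\OB_{(n)})$, then~$\OB_{(n)}$ is isometric to a quotient of a Banach
  space, so that~$\OB$ is closed.  Hence~(i) applies to both $\OA$ and~$\OB$,
  and~\eqref{equ:natural} shows that~$\rho^+_{(n)}$ maps $\Ball(\OA^+_{(n)})$
  onto $\Ball(\OB^+_{(n)})$.  The converse follows by restriction:
  $\rho^+_{(n)}$ preserves scalar parts, so that all preimages of elements
  of~$\OB_{(n)}$ lie in~$\OA_{(n)}$.

  (iv)  An isometry is the same as an injective quotient map onto its image.
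  Since $\id_{\Hil'}\notin\rho(\OA)$, the maps $\rho$ and~$\rho^+$ have the same
  kernel.  Now apply~(iii).
\end{proof}

\section{Comparison with the Cayley transform}
\label{sec:Cayley}

In~\cite{Meyer:97}, part~(i) of Theorem~\ref{the:unitization} is stated in terms
of the maps
$$
  \Psi_{S,B}(Y)=\Cay\bigl(S\,\Cay(Y)S^*+B\bigr),\qquad
  \Cay(T)=(1-T)(1+T)^{-1}=2(1+T)^{-1}-1,
$$
where $S,B\in\Mat$, $S$ is invertible, and $\RE B=0$.  These turn out to be the
maps~$F_U$ for unitary matrices of Householder type.  The verification is
algebraic and does not use the mapping properties of~$\Cay$.

\begin{theorem}[Meyer \cite{Meyer:97}]  \label{the:Cayley}
  Let $\OA\subset\Bound(\Hil)$ be a closed subalgebra with $\id_\Hil\notin\OA$.
  Then each~$\Psi_{S,B}$ is defined on $\Ball(\OA_{(n)})$, with the inverses
  taken in~$\OA^+_{(n)}$, and
  $$
    \Ball(\OA^+_{(n)})=\bigcup_{S,B}\Psi_{S,B}\bigl(\Ball(\OA_{(n)})\bigr).
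  $$
\end{theorem}

\begin{proof}
  Given $S$ and~$B$, put
  $$
    K=1+SS^*+B,\qquad V=\begin{pmatrix}1\\S^*\end{pmatrix},\qquad
    U=2VK^{-1}V^*-1.
  $$
  The matrix~$K$ is invertible because $\RE K=V^*V\ge1$, and
  $$
    U^*U-1=2V(K^*)^{-1}(2V^*V-K-K^*)K^{-1}V^*=0.
  $$
  The first row of~$U$ consists of $\lambda=2K^{-1}-1$ and the invertible matrix
  $\beta=2K^{-1}S$.  Thus $1-\lambda\lambda^*=\beta\beta^*>0$, and~$U$ is a
  unitary completion of $\lambda\in\Ball(\Mat)$.  Every
  $\lambda\in\Ball(\Mat)$ arises in this way.  Indeed, $K=2(1+\lambda)^{-1}$
  satisfies
  $$
    (1+\lambda)(\RE K-1)(1+\lambda)^*=1-\lambda\lambda^*>0,
  $$
  so that one may take $S=(\RE K-1)^{1/2}$ and $B=K-\RE K$.

  By Lemma~\ref{lem:scalar} and Proposition~\ref{pro:main}, it remains to show
  that $\Psi_{S,B}(Y)$ is defined and equal to $X=F_U(Y)$ for
  $Y\in\Ball(\OA_{(n)})$.  Both $1+X$ and $1+Y$ are invertible
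  in~$\OA^+_{(n)}$.  Equation~\eqref{equ:linear} holds with
  $P=(1-\delta Y)^{-1}\gamma$ and $W=YP$, and for the present~$U$ it says
  $$
    K(1+X)=2(1+SW),\qquad (1+Y)P=S^*(1+X).
  $$
  The second equation gives $\Cay(Y)S^*(1+X)=(1-Y)P=S^*(1+X)-2W$.  Hence
  $T=S\,\Cay(Y)S^*+B$ satisfies
  $$
    (1+T)(1+X)=K(1+X)-2SW=2.
  $$
  Thus $1+T$ is invertible in~$\OA^+_{(n)}$ and $\Cay(T)=2(1+T)^{-1}-1=X$.
\end{proof}

Theorems \ref{the:unitization} and~\ref{the:Cayley} together contain every
assertion of \cite[Theorem~2.5]{Meyer:97}.

\begin{remark}
  No step above requires complex scalars, so that the same proofs apply to
  algebras of operators on real Hilbert spaces.  In that setting, the extension
  of completely contractive homomorphisms is due to Sharma
  \cite[Theorem~3.5]{Sharma:12}, and that of contractive homomorphisms to
  Blecher and Tepsan \cite[Theorem~3.2]{Blecher-Tepsan:20}.
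\end{remark}

\end{document}
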